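\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Boundedness and Approximation Error of Linear SARSA($\lambda$)\\ under Arbitrary Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear SARSA($\lambda$) with finitely many feature vectors, bounded rewards, and small nonincreasing step sizes never diverges, however the actions are chosen. In the directions that it keeps exploring, it ends up in a ball of radius $C r_{\max}/(1-\gamma)$, where $C$ depends only on the features. For square-summable step sizes, the asymptotic error of its value estimates in these directions is at most $1+C$ times that of the best fixed weight vector.
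\end{abstract}

\section{Introduction}\label{sec:intro}

SARSA($\lambda$) with linear function approximation is one of the basic control algorithms of reinforcement learning \cite{RN,SB}. It learns action values from the trajectory that it follows, and it uses the current estimates to choose that trajectory. Because of this feedback, its weight vector need not converge. It may oscillate forever, which is called chattering \cite{G96}.

In 1999, Richard Sutton included the behaviour of this algorithm among four open theoretical questions of the field \cite{Su}. The weights were seen to chatter but not to diverge, and he asked for a theory of this behaviour and for guarantees on the quality of the chattering solution. Geoffrey Gordon \cite{G01} proved convergence to a bounded region for $\lambda=0$ and an $\varepsilon$-greedy policy that is frozen during each episode. For the standard algorithm, whose policy changes at every step, the closest result we know is due to Shangtong Zhang, Remi Tachet des Combes, and Romain Laroche \cite{ZTL}. They project the weights onto a ball, so that boundedness is built in, and bound the region that the projected iterates approach. They assume a policy that is Lipschitz in the weights, uniform ergodicity, linearly independent basis functions, and rewards that are small in relation to the Lipschitz constant. They also stress that the size of the region in general, and the quality of the solution, remain open.

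In this paper we prove non-divergence for the unmodified algorithm, for every $\lambda\in[0,1]$ and every finite set of feature vectors. This covers all finite discounted Markov decision processes, and tile coding with finitely many tiles on any state space. The result is deterministic. It assumes nothing about the policy, needs no exploration, ergodicity, or Markov property, and allows a constant step size below a threshold that is independent of the features. The radius of the region has the optimal order in the rewards and the discount factor. We then show that the algorithm estimates its own true action values, up to a constant factor, as well as any fixed weight vector does. A performance bound for $\varepsilon$-greedy policies follows.

The key idea comes from reaction network theory. To find steady states of weakly reversible mass-action systems, Bal\'azs Boros \cite{Bo}, building on \cite{DFJN}, had to control a sum of vector fields with arbitrary positive weights, each field being coercive only on its own subspace. He truncated a ball by cylinders with successively chosen radii. We use the same body. The underlying convex function also occurs in Graf's work on scattering theory \cite{Gr}. Related results for updates without bootstrapping are the perceptron cycling theorem \cite{BL}, the boundedness of products of affine projections \cite{Me}, and the absorbing convex sets of \cite{CDE}. In our problem, single steps can point out of the truncated ball, and only sums of steps are dissipative. The main new tool is Lemma~\ref{lem:path}, which selects the faces of the body backwards in time, so that every change of face pays for the error it causes. This is reminiscent of hysteresis switching in adaptive control \cite{MMG}. We also use the known relation between temporal differences and Dirichlet forms \cite{Ol,LiO}.

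Several special cases and neighbouring results are known. For a fixed policy, convergence and an approximation bound are proved in \cite{TV}, and high-probability bounds on the unprojected iterates for $\lambda=0$ in \cite{LeO}. Versions of SARSA converge when the policy has a small Lipschitz constant \cite{PP,MMR,ZXL}. The finite-time bounds in \cite{ZXL,KL} concern projected iterates, while \cite{GT} treats $\varepsilon$-greedy policies with samples drawn from the current stationary distribution. For Q-learning, boundedness is known under a softmax policy with adaptive temperature and persistent exploration \cite{Mey,LXZ}. Temporal-difference learning on arbitrary sequences goes back to \cite{SW}, which bounds the cumulative prediction loss. Energy estimates of that kind control the weights when the rewards vanish. They cannot do so when rewards are present, since boundedness then fails for infinite sets of features (Proposition~\ref{prop:infinite}).

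Our constants are explicit but far from practical, and we have not optimised the step-size threshold. Moreover, the performance bound is relative to an approximation error of the run itself, which need not be small. Some such qualification is necessary, because SARSA can settle on a poor policy \cite{YS,GT}.

Sections~\ref{sec:not} and~\ref{sec:sarsa} fix the notation and describe the algorithm, and Section~\ref{sec:main} contains the results. Section~\ref{sec:prelim} collects identities for temporal differences. Section~\ref{sec:med} explains why a ball is not enough, and Section~\ref{sec:ball} studies the truncated ball. The proofs are completed in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The appendices contain an elementary estimate and a chart of the implications.

\section{Notations}\label{sec:not}

The Euclidean norm and scalar product are $|\cdot|$ and $\ip{\cdot}{\cdot}$. If $L$ is a subspace of $\R^d$, then $\Pi_L$ is the orthogonal projection onto $L$, and $L^\perp$ is its orthogonal complement.

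The maximum norm of a function on a finite set is $\|\cdot\|_\infty$, and $a_+=\max(a,0)$.

Time is indexed by $t=0,1,\ldots$ Empty products and $0^0$ equal $1$. The span of the empty set is $\{0\}$.

\section{Linear SARSA($\lambda$)}\label{sec:sarsa}

We recall the algorithm briefly and refer to \cite{SB} for background. At time $t$, an agent in state $S_t$ takes an action $A_t$ and receives a reward $r_t$. Each state--action pair has a \emph{feature vector} $\phi(s,a)\in\R^d$, and its value is estimated by $Q_\theta(s,a)=\ip{\phi(s,a)}{\theta}$. The update sees the states and actions only through $\phi_t=\phi(S_t,A_t)$.

Let $\Phi$ be a subset of the closed unit ball of $\R^d$. It is finite everywhere except in Proposition~\ref{prop:infinite}. A \emph{run} consists of a parameter $\lambda\in[0,1]$, an initial weight vector $\theta_0\in\R^d$, features $\phi_t\in\Phi$, discounts $\gamma_t\in[0,1]$, a bounded sequence of rewards $r_t\in\R$, and step sizes $\alpha_0\ge\alpha_1\ge\cdots\ge0$. Starting from $e_{-1}=0$, its iterates are
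\begin{equation}\label{eq:sarsa}
\begin{aligned}
e_t&=\lambda\gamma_te_{t-1}+\phi_t,\\
\delta_t&=r_t+\ip{\gamma_{t+1}\phi_{t+1}-\phi_t}{\theta_t},\\
\theta_{t+1}&=\theta_t+\alpha_t\delta_te_t.
\end{aligned}
\end{equation}
No relation between these sequences is assumed. In particular, an adversary who sees the weights may choose the features and the rewards.

With $\omega_j=\sup_{t\ge0}\gamma_{t+1}\cdots\gamma_{t+j}$, define the \emph{horizon} and the \emph{trace length} by
\[
H=\sum_{j\ge0}\omega_j\qquad\text{and}\qquad\Lambda=\sum_{j\ge0}\lambda^j\omega_j .
\]
We require $H<\infty$ of every run. Then $1\le\Lambda\le H$ and $|e_t|\le\Lambda$. For a constant discount $\gamma<1$, we have $H=1/(1-\gamma)$ and $\Lambda=1/(1-\gamma\lambda)$. Episodic tasks are included by setting $\gamma_t=0$ when a new episode starts at time $t$. For undiscounted episodes of length at most $m$, this gives $H\le m$.

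The \emph{return} from time $t$ is $g_t=\sum_{j\ge0}\gamma_{t+1}\cdots\gamma_{t+j}\,r_{t+j}$. The returns form the unique bounded solution of
\begin{equation}\label{eq:return}
r_t=g_t-\gamma_{t+1}g_{t+1}.
\end{equation}
Finally, the \emph{explored subspace} of the run is
\[
U=\operatorname{span}\Big\{\phi\in\Phi~\Big|~\sum_{t:\,\phi_t=\phi}\alpha_t=\infty\Big\}.
\]
For a constant positive step size, it is spanned by the features that occur infinitely often.

\section{Main results}\label{sec:main}

Let $\Psi=\Phi\cup\{\phi-\phi'\mid\phi,\phi'\in\Phi\}$, and let $\cL$ be the finite family of subspaces spanned by subsets of $\Psi$. Let $\sigma>0$ be the minimum of $1$ and the numbers $|\Pi_{L^\perp}\psi|$ with $L\in\cL$ and $\psi\in\Psi\setminus L$. Put
\[
C=4\,(96/\sigma)^d\qquad\text{and}\qquad\bar\alpha=10^{-7}H^{-2}\Lambda^{-4}.
\]
Thus $C$ depends only on $\Phi$, while $\bar\alpha$ does not depend on $\Phi$.

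\begin{theorem}\label{thm:bounded}
Let $\Phi$ be finite and $G>0$. Consider a run with $\alpha_t\le\bar\alpha$ and $|g_t|\le G$ for all $t\ge t_0$.
\begin{enumerate}[(i)]
\item The sequence $(\theta_t)$ is bounded, and $|\Pi_U\theta_t|\le CG$ for all sufficiently large $t$.
\item If $t_0=0$, then $|\theta_t|\le2|\theta_0|+CG$ for all $t$, and
\[
\sum_{t\ge0}\alpha_t\big(|\ip{\phi_t}{\theta_t}|-CG\big)_+^2\le5H^2\big(|\theta_0|^2+C^2G^2\big).
\]
\end{enumerate}
\end{theorem}

If $\gamma_t\le\gamma<1$ and $|r_t|\le r_{\max}$, one may take $G=r_{\max}/(1-\gamma)$. This order is optimal, as a single state with a constant reward shows. Part~(i) applies whenever $\alpha_t\to0$. Part~(ii) also bounds the time spent far from the region. For a constant step size $\alpha$, the current estimate $|\ip{\phi_t}{\theta_t}|$ exceeds $2CG$ at no more than $5H^2\alpha^{-1}(1+|\theta_0|^2/(CG)^2)$ times. Under the hypotheses of~(ii), a projection onto a ball of radius at least $2|\theta_0|+CG$ never acts. The same conclusions hold for an on-policy TD($\lambda$) critic, whatever its actor does.

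We turn to the quality of the estimates. A \emph{random run} is a run defined on a probability space with a filtration $(\cF_t)$, such that $\phi_t$ and $\gamma_t$ are $\cF_t$-measurable, $r_t$ is $\cF_{t+1}$-measurable, $\lambda$ and the step sizes are deterministic, and $H$ and $\sup_t|r_t|$ are bounded by deterministic constants. Define
\[
q_t=\Ex[g_t\mid\cF_t]\qquad\text{and}\qquad
\eta=\inf_{\theta\in\R^d}\limsup_{t\to\infty}|\ip{\phi_t}{\theta}-q_t|.
\]
Here $q_t$ is the true value of the action taken at time $t$, with all future changes of the policy taken into account. The random variable $\eta$ is the asymptotic error of the best fixed weight vector, chosen in hindsight.

\begin{theorem}\label{thm:quality}
Let $\Phi$ be finite and consider a random run with $\sum_t\alpha_t^2<\infty$. Almost surely,
\begin{equation}\label{eq:quality}
\limsup_{t\to\infty}|\Pi_U(\theta_t-\theta)|\le C\limsup_{t\to\infty}|\ip{\phi_t}{\theta}-q_t|
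\qquad\text{for all }\theta\in\R^d.
\end{equation}
In particular, $\limsup|\ip{\phi_t}{\theta_t}-q_t|\le(1+C)\eta$ along the times $t$ with $\phi_t\in U$.
\end{theorem}

Now consider a finite Markov decision process with action set $\mathcal A$, transition probabilities $p(s'|s,a)$, rewards $r_t=r(S_t,A_t)$, and constant discount $\gamma<1$. Let $\Phi$ be the set of its feature vectors, and let $\cF_t$ be generated by the pairs $Z_k=(S_k,A_k)$ with $k\le t$. Write $Q^\pi$ for the action values of a stationary policy $\pi$. The best action values available to an agent that explores uniformly with probability $\varepsilon$ form the fixed point $Q^\varepsilon$ of
\[
(\cT Q)(s,a)=r(s,a)+\gamma\sum_{s'}p(s'|s,a)\Big((1-\varepsilon)\max_bQ(s',b)+\frac{\varepsilon}{|\mathcal A|}\sum_bQ(s',b)\Big).
\]
The map $\cT$ is a $\gamma$-contraction in the maximum norm.

\begin{corollary}\label{cor:mdp}
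In this setting, let $\sum_t\alpha_t=\infty$ and $\sum_t\alpha_t^2<\infty$.
\begin{enumerate}[(i)]
\item If the agent follows a fixed policy $\pi$ under which $(Z_t)$ is irreducible, then almost surely
\[
\limsup_{t\to\infty}\|Q_{\theta_t}-Q^\pi\|_\infty\le(1+C)\min_\theta\|Q_\theta-Q^\pi\|_\infty .
\]
\item If every state can be reached from every other, and $A_{t+1}$ is $\varepsilon$-greedy with respect to $Q_{\theta_t}$ for a fixed $\varepsilon\in(0,1]$, then almost surely
\[
\limsup_{t\to\infty}|q_t-Q^\varepsilon(Z_t)|\le\frac{3(1+C)\eta}{1-\gamma}.
\]
\end{enumerate}
\end{corollary}

The classical bound of \cite{TV} for a fixed policy is in a weighted Euclidean norm and has the factor $(1-\gamma\lambda)/(1-\gamma)$. The factor in~(i) depends on the set of feature vectors instead, and is uniform in $\gamma$, $\lambda$, the policy, and the transition probabilities. For $\gamma=0$, this is the familiar uniform boundedness of weighted least-squares projections \cite{St}. Part~(ii) does not require the weights or the policy to converge.

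Among sets of unit vectors, the finite ones are exactly those for which boundedness always holds.

\begin{proposition}\label{prop:infinite}
For every infinite set $\Phi$ of unit vectors and every $\alpha\in(0,1]$, there is a run with $\alpha_t=\alpha$, $\gamma_t=0$, and $|r_t|=1$ for all $t$, whose iterates are unbounded.
\end{proposition}

\section{Preliminary steps towards Theorem~\ref{thm:bounded}}\label{sec:prelim}

Fix a run. For $k\le t$, let $E_{tk}=\lambda^{t-k}\gamma_{k+1}\cdots\gamma_t$, so that $e_t=\sum_{k\le t}E_{tk}\phi_k$. We first express $\delta_t$ through the prediction errors
\[
x_t=\ip{\phi_t}{\theta_t}-g_t .
\]

\begin{lemma}\label{lem:delta}
If $\alpha_t\le\bar\alpha$, then $\delta_t=(1+h_t)(\gamma_{t+1}x_{t+1}-x_t)$ for some $h_t$ with $|h_t|\le2\bar\alpha\Lambda\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sarsa} and \eqref{eq:return},
\[
\gamma_{t+1}x_{t+1}-x_t=\delta_t+\gamma_{t+1}\ip{\phi_{t+1}}{\theta_{t+1}-\theta_t}=(1+s)\delta_t,
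\]
where $s=\alpha_t\gamma_{t+1}\ip{\phi_{t+1}}{e_t}$ satisfies $|s|\le\bar\alpha\Lambda\le\frac12$. Take $h_t=(1+s)^{-1}-1$.
\end{proof}

For $k<t$, let $P_{tk}=(1-\lambda)\gamma_tE_{t-1,k}$. Since $0\le P_{tk}\le(1-\lambda)\lambda^{t-1-k}$, all row sums and all column sums of $P$ are at most $1$. Put $\kappa_t=1-\sum_{k<t}P_{tk}\ge0$. With a real sequence $(v_t)$ and an integer $T\ge1$ we associate
\begin{equation}\label{eq:zw}
\begin{gathered}
z_t=\sum_{k\le t}E_{tk}v_k,\qquad w_t=\kappa_tv_t+\sum_{k<t}P_{tk}(v_t-v_k),\\
\cE_T=\sum_{t<T}\Big(\kappa_tv_t^2+\sum_{k<t}P_{tk}(v_t-v_k)^2\Big).
\end{gathered}
\end{equation}
The Dirichlet form $\cE_T$ measures the dissipation up to time $T$.

\begin{lemma}\label{lem:dirichlet}
For every real sequence $(v_t)$ and every $T\ge1$,
\begin{enumerate}[(i)]
\item $\sum_{t<T}z_t(\gamma_{t+1}x_{t+1}-x_t)=\gamma_Tz_{T-1}x_T-\sum_{t<T}w_tx_t$,
\item $\cE_T\le2\sum_{t<T}w_tv_t$,
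\item $\sum_{t<T}v_t^2\le H^2\cE_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z_{-1}=0$, we have $z_t=\lambda\gamma_tz_{t-1}+v_t$. Hence
\begin{equation}\label{eq:w}
w_t=v_t-\sum_{k<t}P_{tk}v_k=v_t-(1-\lambda)\gamma_tz_{t-1}=z_t-\gamma_tz_{t-1},
\end{equation}
and (i) is summation by parts.

Expanding the squares gives
\[
\cE_T=\sum_{t<T}v_t^2-2\sum_{k<t<T}P_{tk}v_tv_k+\sum_{k<t<T}P_{tk}v_k^2 .
\]
The last sum is at most $\sum_{k<T}v_k^2$, by the bound on the column sums. With the first equality in \eqref{eq:w}, this proves~(ii).

For fixed $t$, the numbers $\kappa_t$ and $P_{tk}$ are nonnegative and add up to $1$. So $\sum_{t<T}w_t^2\le\cE_T$ by Jensen's inequality. By \eqref{eq:w}, we have $|z_t|\le\sum_{k\le t}\omega_{t-k}|w_k|$, and Young's convolution inequality gives $\sum_{t<T}z_t^2\le H^2\sum_{t<T}w_t^2$. Since $v_t=(1-\lambda)z_t+\lambda w_t$ and $H\ge1$, (iii) follows.
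\end{proof}

The next estimate will bound all errors caused by the motion of the weights. It is proved in Appendix~\ref{app:rem}.

\begin{lemma}\label{lem:rem}
Given real numbers $v_t$ and $\Delta_t\ge0$, put
\[
V_T^2=\sum_{t\le T}v_t^2,\qquad X_T^2=\sum_{t<T}\Delta_t^2,\qquad
D_{kt}=\sum_{i=k}^t\Delta_i,\qquad m_{kt}=|v_k|+|v_t|+|v_{t+1}|,
\]
with $V_T,X_T\ge0$. Then
\[
\cR_T:=\sum_{k\le t<T}E_{tk}(m_{kt}+D_{kt})(D_{kt}+\bar\alpha\Lambda m_{kt})
\le9\big(\Lambda^2V_TX_T+\Lambda^3X_T^2+\bar\alpha\Lambda^2V_T^2\big).
\]
\end{lemma}

\section{Meditation on the role of the rewards}\label{sec:med}

This section motivates the construction and shows which hypotheses are needed. The later proofs do not depend on it.

Let $\lambda=0$ and $\gamma_t=\gamma<1$, and imagine that $\theta$ is frozen. A long stretch of the feature sequence splits into cycles and a short remainder. One cycle $c$ contributes the vector $F_c(\theta)=\sum_{t\in c}\delta_t\phi_t$, and by the Cauchy--Schwarz inequality
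\[
\ip{F_c(\theta)}{\theta}\le\sum_{t\in c}\Big(r_t\ip{\phi_t}{\theta}-(1-\gamma)\ip{\phi_t}{\theta}^2\Big).
\]
Without rewards, this is never positive. With rewards, it is negative when the projection of $\theta$ to the span of the features of $c$ is large, but it can be positive otherwise, however large $|\theta|$ is. The drift is a nonnegative combination of the fields $F_c$, and the policy chooses the coefficients. Unless exploration is assumed, it can favour the cycles that push outwards. The proof of Proposition~\ref{prop:infinite}, an instance of the parameter drift known in adaptive filtering \cite{SLJB}, shows that this can lead to divergence.

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
We build the run in stages $j=1,2,\ldots$ By compactness of the sphere, there are $\phi,\phi'\in\Phi$ with $0<|\phi-\phi'|<1/j$. They span a plane $L$. Let $\theta^*\in L$ satisfy $\ip{\phi}{\theta^*}=1$ and $\ip{\phi'}{\theta^*}=-1$. In stage $j$, present $\phi$ with reward $1$ and $\phi'$ with reward $-1$ alternately. Each pair of steps multiplies $\Pi_L\theta_t-\theta^*$ by $(I-\alpha\phi'\phi'^\top)(I-\alpha\phi\phi^\top)$. Each factor fixes the vectors orthogonal to its feature and strictly shortens all others, so the product has norm less than $1$ on $L$. After finitely many steps, we therefore have $\ip{\phi-\phi'}{\theta_t}\ge1$, and hence $|\theta_t|>j$. Then start the next stage.
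\end{proof}

If the rewards of this run are replaced by zero, then $|\theta_t|$ is nonincreasing. Thus stability of the homogeneous recursion along every trajectory does not imply Theorem~\ref{thm:bounded}. The monotonicity of the step sizes cannot simply be dropped either. Let the scalar features $\frac12$ and $1$ alternate, with $\gamma=0.9$, $\lambda=0$, and zero rewards. If the step size is $\alpha$ at the first feature and $0$ at the second, then each round multiplies $\theta$ by $1+\alpha/5$.

The cycles above play the role of the linkage classes in \cite{Bo}, and the remedy found there is to replace the ball of radius $R$ by
\[
\Omega=\Big\{\theta\in\R^d~\Big|~|\Pi_{L^\perp}\theta|\le\sqrt{R^2-\rho_L^2}\ \text{ for all }L\in\cL\Big\},
\]
where $\rho_L$ grows quickly with $\dim L$. On the face belonging to $L$, the vector $n=\Pi_{L^\perp}\theta$ is an outer normal. Its scalar product with a feature is either exactly zero, or large compared with the rewards and with $\theta-n$.

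Two further steps are needed. First, $\theta$ moves during a cycle and may pass from face to face. For a constant step size, any uncompensated error would accumulate, so each change of face has to come with a gain. Second, we want $C$ to be independent of the discount. For this we include the differences of features in $\Psi$, which lets us compare the perturbations term by term with the Dirichlet form.

\section{The truncated ball along a path}\label{sec:ball}

For $L\in\cL$ and $\theta\in\R^d$, let
\[
\rho_L=(96/\sigma)^{\dim L}\qquad\text{and}\qquad N_L(\theta)=(\Pi_{L^\perp}\theta,\rho_L)\in\R^{d+1}.
\]
Then $1\le\rho_L\le C/4$, and the sets $\Omega$ are the sublevel sets of $\max_L|N_L(\theta)|$. We say that $L$ \emph{fits} $\theta$ if
\begin{align}
|\Pi_L\theta|&\le2\rho_L,\label{eq:fit1}\\
|\ip{\psi}{\Pi_{L^\perp}\theta}|&\ge24\rho_L\quad\text{for all }\psi\in\Psi\setminus L.\label{eq:fit2}
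\end{align}

\begin{lemma}\label{lem:switch}
For all $\theta\in\R^d$ and $K\in\cL$, there is an $L\in\cL$ that fits $\theta$ and satisfies
\[
|N_L(\theta)|^2\ge|N_K(\theta)|^2+\tfrac14|N_L(\theta)-N_K(\theta)|^2 .
\]
\end{lemma}

\begin{proof}
We omit the argument $\theta$. For $J\in\cL$, we have $|N_J|^2=|\theta|^2-|\Pi_J\theta|^2+\rho_J^2$. Put
\[
s_J=|N_J-(\theta,0)|^2=|\Pi_J\theta|^2+\rho_J^2>0 .
\]
We claim that if $J$ does not fit $\theta$, then some $J'\in\cL$ satisfies
\begin{equation}\label{eq:move}
|N_{J'}|^2-|N_J|^2\ge\tfrac12(s_J+s_{J'}).
\end{equation}

If \eqref{eq:fit1} fails for $J$, take $J'=\{0\}$. The left-hand side of \eqref{eq:move} is $|\Pi_J\theta|^2+1-\rho_J^2$, and the right-hand side is $\frac12(|\Pi_J\theta|^2+1+\rho_J^2)$. The inequality holds because $|\Pi_J\theta|^2>4\rho_J^2$.

Otherwise, \eqref{eq:fit1} holds and \eqref{eq:fit2} fails for some $\psi\in\Psi\setminus J$. Take $J'=J+\R\psi$ and write $\mu=24/\sigma\ge1$. Then $\rho_{J'}=4\mu\rho_J$ and
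\[
|\Pi_{J'}\theta|^2-|\Pi_J\theta|^2=\frac{\ip{\psi}{\Pi_{J^\perp}\theta}^2}{|\Pi_{J^\perp}\psi|^2}\le\mu^2\rho_J^2 .
\]
The left-hand side of \eqref{eq:move} is thus at least $(15\mu^2-1)\rho_J^2\ge14\mu^2\rho_J^2$, while $s_J+s_{J'}\le(9+17\mu^2)\rho_J^2\le26\mu^2\rho_J^2$. This proves the claim.

Starting from $K$, apply the claim as long as the current subspace does not fit $\theta$. Since $|N_J|$ strictly increases and $\cL$ is finite, we stop at some $L$ that fits $\theta$. If no move was made, then $L=K$ and we are done. Otherwise, adding up \eqref{eq:move} over the moves gives $|N_L|^2-|N_K|^2\ge\frac12(s_K+s_L)$. Finally, $|N_L-N_K|^2\le2(s_K+s_L)$ by the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:path}
For every sequence $(\theta_t)$ in $\R^d$, there are subspaces $L_t\in\cL$ such that $L_t$ fits $\theta_t$, and the vectors $N_t=(n_t,\rho_t):=N_{L_t}(\theta_t)$ satisfy
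\begin{equation}\label{eq:path}
|N_{t+1}|^2-|N_t|^2+\tfrac15|N_{t+1}-N_t|^2\le2\ip{n_{t+1}}{\theta_{t+1}-\theta_t}\qquad\text{for all }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T$ and, by Lemma~\ref{lem:switch}, choose a subspace $L_T$ that fits $\theta_T$. Going backwards, let $L_t$ be given by Lemma~\ref{lem:switch} for $\theta=\theta_t$ and $K=L_{t+1}$. With $N'=N_K(\theta_t)$, we have $N_{t+1}-N'=(\Pi_{K^\perp}(\theta_{t+1}-\theta_t),0)$ and $n_{t+1}\in K^\perp$. Therefore
\begin{align*}
2\ip{n_{t+1}}{\theta_{t+1}-\theta_t}&=2\ip{N_{t+1}}{N_{t+1}-N'}=|N_{t+1}|^2-|N'|^2+|N_{t+1}-N'|^2\\
&\ge|N_{t+1}|^2-|N_t|^2+\tfrac14|N'-N_t|^2+|N_{t+1}-N'|^2 .
\end{align*}
Since $(a+b)^2\le5(\frac14a^2+b^2)$, this gives \eqref{eq:path} for $t<T$. As $\cL$ is finite, a diagonal argument over $T$ yields an infinite sequence $(L_t)$ with the required properties.
\end{proof}

The subspace $L_t$ depends on the future of the sequence. This does no harm, because the next section treats one run at a time.

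\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:proof1}

Dividing the rewards and the weights by $G$, we may assume that $G=1$. Apply Lemma~\ref{lem:path} to the iterates, and put
\[
v_t=\ip{\phi_t}{n_t},\qquad u_t=x_t-v_t,\qquad\Delta_t=|N_{t+1}-N_t|,\qquad B_T=\max_{t\le T}|N_t|.
\]
We use the notation of \eqref{eq:zw} and Lemma~\ref{lem:rem} for these $v_t$ and $\Delta_t$. Since $u_t=\ip{\phi_t}{\Pi_{L_t}\theta_t}-g_t$, \eqref{eq:fit1} gives
\begin{equation}\label{eq:u}
|u_t|\le3\rho_t\qquad\text{for }t\ge t_0 .
\end{equation}
For $\psi\in\Psi$, the number $\ip{\psi}{n_t}$ vanishes if $\psi\in L_t$, and has modulus at least $24\rho_t$ otherwise. In both cases,
\begin{equation}\label{eq:gap}
\rho_t|\ip{\psi}{n_t}|\le\tfrac1{24}\ip{\psi}{n_t}^2 .
\end{equation}

Next, let $k\le t$. Any two of $N_k,\ldots,N_{t+1}$ are within distance $D_{kt}$. If $\ip{\phi_k}{n_s}\ne0$ for $s=k$ or $s=t+1$, then $\rho_s\le|\ip{\phi_k}{n_s}|\le|v_k|+D_{kt}$. Consequently,
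\begin{equation}\label{eq:rho}
\max(\rho_t,\rho_{t+1})\le|v_k|+2D_{kt}\qquad\text{unless }\ \ip{\phi_k}{n_k}=\ip{\phi_k}{n_{t+1}}=0 .
\end{equation}

\begin{lemma}\label{lem:key}
There is a number $c\ge0$, with $c=0$ if $t_0=0$, such that for all $T\ge1$,
\begin{equation}\label{eq:key}
2\sum_{t<T}\delta_t\ip{e_t}{n_{t+1}}\le c-\frac{V_T^2}{4H^2}+\frac{X_T^2+B_T^2}{10\bar\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The finitely many $T<t_0$ can be accommodated by increasing $c$, so let $T\ge t_0$. Write $\tilde\delta_t=\gamma_{t+1}x_{t+1}-x_t$.

First, we replace $\delta_t\ip{e_t}{n_{t+1}}$ by $\tilde\delta_tz_t$. For $t\ge t_0$, Lemma~\ref{lem:delta} gives
\[
\delta_t\ip{e_t}{n_{t+1}}-\tilde\delta_tz_t=\sum_{k\le t}E_{tk}\,\tilde\delta_t\big[(1+h_t)\ip{\phi_k}{n_{t+1}-n_k}+h_tv_k\big].
\]
The bracket has modulus at most $2(D_{kt}+\bar\alpha\Lambda m_{kt})$. If it is nonzero, then the bound in \eqref{eq:rho} applies, and together with \eqref{eq:u} it yields
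\[
|\tilde\delta_t|\le|v_t|+|v_{t+1}|+6(|v_k|+2D_{kt})\le12(m_{kt}+D_{kt}).
\]
Hence
\begin{equation}\label{eq:err1}
\sum_{t_0\le t<T}\big|\delta_t\ip{e_t}{n_{t+1}}-\tilde\delta_tz_t\big|\le24\cR_T .
\end{equation}

Second, we sum by parts. Since $|z_{T-1}|\le\Lambda B_T$ and $|x_T|\le|v_T|+3\rho_T\le4B_T$, Lemma~\ref{lem:dirichlet}(i) and~(ii) give
\begin{equation}\label{eq:parts}
\sum_{t<T}\tilde\delta_tz_t\le4\Lambda B_T^2-\tfrac12\cE_T-\sum_{t<T}w_tu_t .
\end{equation}

Third, we estimate the last sum, which contains the rewards. For $k<t$, write $D=D_{k,t-1}$ and
\[
v_t-v_k=a+b,\qquad a=\ip{\phi_t-\phi_k}{n_t},\qquad b=\ip{\phi_k}{n_t-n_k},
\]
so that $|b|\le D$. As $\phi_t-\phi_k\in\Psi$, \eqref{eq:gap} gives $\rho_t|a|\le\frac1{24}a^2\le\frac1{12}\big((v_t-v_k)^2+D^2\big)$. By \eqref{eq:rho} with $t-1$ in place of $t$, we have $\rho_t|b|\le(|v_k|+2D)D$; in the exceptional case of \eqref{eq:rho}, this holds because $b=0$. Thus
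\[
\rho_t|v_t-v_k|\le\tfrac1{12}(v_t-v_k)^2+3(m_{k,t-1}+D_{k,t-1})D_{k,t-1}.
\]
Also, $\rho_t|v_t|\le\frac1{24}v_t^2$ by \eqref{eq:gap}. We insert these two bounds into the definition of $w_t$ and use \eqref{eq:u} and $P_{tk}\le E_{t-1,k}$. The result is
\begin{equation}\label{eq:err2}
\sum_{t_0\le t<T}|w_tu_t|\le\tfrac14\cE_T+9\cR_T .
\end{equation}

The terms with $t<t_0$ that were left out of \eqref{eq:err1} and \eqref{eq:err2} do not depend on $T$. Let $c/2$ be their sum. By Lemma~\ref{lem:dirichlet}(iii), $\cE_T\ge(V_T^2-B_T^2)/H^2$. Combining \eqref{eq:err1}--\eqref{eq:err2} with Lemma~\ref{lem:rem}, we obtain
\[
\sum_{t<T}\delta_t\ip{e_t}{n_{t+1}}\le\frac c2+5\Lambda B_T^2-\frac{V_T^2}{4H^2}+300\big(\Lambda^2V_TX_T+\Lambda^3X_T^2+\bar\alpha\Lambda^2V_T^2\big).
\]
Here
\[
300\bar\alpha\Lambda^2\le\frac1{16H^2}\qquad\text{and}\qquad
300\Lambda^2V_TX_T\le\frac{V_T^2}{16H^2}+360000\,H^2\Lambda^4X_T^2 .
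\]
The sum is therefore at most $c/2-V_T^2/(8H^2)+5\cdot10^5H^2\Lambda^4(X_T^2+B_T^2)$. This is \eqref{eq:key}, since $10^6H^2\Lambda^4=1/(10\bar\alpha)$.
\end{proof}

It remains to insert the step sizes. The sequence $\beta_t=\min(\alpha_t,\bar\alpha)$ is nonincreasing and equals $\alpha_t$ for $t\ge t_0$. Fix $T\ge1$, and set $a_j=\beta_{j-1}-\beta_j$ for $1\le j<T$ and $a_T=\beta_{T-1}$. These numbers are nonnegative, and $\sum_{j=t+1}^Ta_j=\beta_t\le\bar\alpha$ for $t<T$. Multiply \eqref{eq:key}, with $j$ in place of $T$, by $a_j$ and sum over $j$. Since $X_j\le X_T$ and $B_j\le B_T$, we get
\[
2\sum_{t<T}\beta_t\delta_t\ip{e_t}{n_{t+1}}\le\bar\alpha c-\frac1{4H^2}\sum_{t<T}\beta_tv_t^2+\frac{X_T^2+B_T^2}{10}.
\]
On the other hand, summing \eqref{eq:path} gives
\[
|N_T|^2+\tfrac15X_T^2\le|N_0|^2+2\sum_{t<T}\alpha_t\delta_t\ip{e_t}{n_{t+1}} .
\]
Hence there is a number $c'\ge0$, independent of $T$ and equal to $0$ if $t_0=0$, such that
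\[
|N_T|^2+\frac{X_T^2}{10}+\frac1{4H^2}\sum_{t<T}\beta_tv_t^2\le|N_0|^2+c'+\frac{B_T^2}{10}.
\]
This also holds for $T=0$, and the right-hand side is nondecreasing in $T$. It follows that $B_T^2\le\frac{10}9(|N_0|^2+c')$, and then that
\begin{equation}\label{eq:final}
|N_T|^2+\frac{X_T^2}{10}+\frac1{4H^2}\sum_{t<T}\beta_tv_t^2\le\frac{10}9\big(|N_0|^2+c'\big)\qquad\text{for all }T.
\end{equation}

By \eqref{eq:fit1}, we have $|\theta_t-n_t|\le C/2$, so $(\theta_t)$ is bounded. If $t_0=0$, then $|N_0|^2\le|\theta_0|^2+C^2/16$ and \eqref{eq:final} give
\[
|\theta_t|\le2(|\theta_0|+C/4)+C/2=2|\theta_0|+C .
\]
Moreover, $(|\ip{\phi_t}{\theta_t}|-C)_+\le|v_t|$, so \eqref{eq:final} also bounds the sum in~(ii), as $40/9\le5$.

Finally, let $t_0$ be arbitrary. By \eqref{eq:final}, $\Delta_t\to0$. For $\phi\in\Phi$, the number $\ip{\phi}{n_t}$ is zero or has modulus at least $24$, and it changes by at most $\Delta_t$ in one step. So it is either eventually zero, or eventually of modulus at least $24$. In the second case, $\sum_{t:\,\phi_t=\phi}\alpha_t<\infty$, because $\sum_t\beta_tv_t^2<\infty$. Thus, for all large $t$, we have $n_t\in U^\perp$ and
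\[
|\Pi_U\theta_t|=|\Pi_U(\theta_t-n_t)|\le C/2 .
\]
This proves Theorem~\ref{thm:bounded}.\qed

\section{Proofs of Theorem~\ref{thm:quality} and Corollary~\ref{cor:mdp}}\label{sec:proof2}

We remove the martingale noise by a standard change of variables, and then apply Theorem~\ref{thm:bounded} to each sample path.

\begin{proof}[Proof of Theorem~\ref{thm:quality}]
By \eqref{eq:return}, the variables
\[
\xi_t=r_t+\gamma_{t+1}q_{t+1}-q_t=\Ex[g_t\mid\cF_{t+1}]-\Ex[g_t\mid\cF_t]
\]
are uniformly bounded martingale differences. The traces $e_t$ are $\cF_t$-measurable and uniformly bounded. Hence the series $\sum_t\alpha_t\xi_te_t$ is an $L^2$-bounded martingale and converges almost surely. Fix a sample path on which it converges, and let $\zeta_t=\sum_{k\ge t}\alpha_k\xi_ke_k$. Then $\zeta_t\to0$.

For any $\theta\in\R^d$, put $\theta_t'=\theta_t+\zeta_t-\theta$ and $f_t=q_t-\ip{\phi_t}{\theta}$. Then
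\[
\theta'_{t+1}-\theta'_t=\alpha_t(\delta_t-\xi_t)e_t=\alpha_t\big(r_t'+\ip{\gamma_{t+1}\phi_{t+1}-\phi_t}{\theta_t'}\big)e_t,
\]
where
\[
r_t'=f_t-\gamma_{t+1}f_{t+1}+\ip{\phi_t-\gamma_{t+1}\phi_{t+1}}{\zeta_t}.
\]
So the $\theta_t'$ are the iterates of a run with the same features, discounts, and step sizes, and with the bounded rewards $r_t'$. Its returns satisfy $|g_t'-f_t|\le2H\sup_{k\ge t}|\zeta_k|\to0$. Since $\alpha_t\to0$, Theorem~\ref{thm:bounded}(i) applies with any $G>\limsup_t|f_t|$, and \eqref{eq:quality} follows.

If $\phi_t\in U$, then $|\ip{\phi_t}{\theta_t}-q_t|\le|\Pi_U(\theta_t-\theta)|+|f_t|$. Taking the upper limit and then the infimum over $\theta$ gives the last assertion.
\end{proof}

We will use L\'evy's extension of the Borel--Cantelli lemma. It states that if the variables $Y_j$ are nonnegative, uniformly bounded, and adapted to a filtration $(\mathcal G_j)$, then almost surely the series $\sum_jY_j$ and $\sum_j\Ex[Y_j\mid\mathcal G_{j-1}]$ are both finite or both infinite.

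\begin{proof}[Proof of Corollary~\ref{cor:mdp}]
In both cases, there are $m\ge1$ and $p_0>0$ such that, given $\cF_t$, any prescribed state--action pair occurs among $Z_{t+1},\ldots,Z_{t+m}$ with probability at least $p_0$. Let $I_j$ indicate this event for $t=(j-1)m$. By monotonicity, $\sum_j\alpha_{jm}=\infty$, so L\'evy's lemma gives $\sum_j\alpha_{jm}I_j=\infty$ almost surely. Thus every pair is visited with infinite total step size, and $\Phi\subseteq U$. By \eqref{eq:quality}, almost surely,
\begin{equation}\label{eq:sup}
\limsup_{t\to\infty}\|Q_{\theta_t}-Q_\theta\|_\infty\le C\limsup_{t\to\infty}|Q_\theta(Z_t)-q_t|\qquad\text{for all }\theta .
\end{equation}
In case~(i), we have $q_t=Q^\pi(Z_t)$, and the claim follows from the triangle inequality.

In case~(ii), fix $\theta\in\mathbb Q^d$ and a rational $b>0$, and let $f_t=q_t-Q_\theta(Z_t)$. We work on the event $\{\limsup_t|f_t|<b\}$. There, $|f_{t+1}|>b$ happens only finitely often, so its conditional probability given $\cF_t$ tends to zero almost surely, by L\'evy's lemma. As the $f_t$ are uniformly bounded, $\limsup_t\Ex[|f_{t+1}|\mid\cF_t]\le b$. Now
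\[
q_t=r(Z_t)+\gamma\Ex[q_{t+1}\mid\cF_t]\qquad\text{and}\qquad
(\cT Q_{\theta_t})(Z_t)=r(Z_t)+\gamma\Ex[Q_{\theta_t}(Z_{t+1})\mid\cF_t],
\]
the latter by the choice of $A_{t+1}$. Since $\cT$ is a contraction, these identities imply
\[
|(Q_\theta-\cT Q_\theta)(Z_t)|\le|f_t|+\Ex[|f_{t+1}|\mid\cF_t]+2\|Q_{\theta_t}-Q_\theta\|_\infty .
\]
Every pair occurs infinitely often, so \eqref{eq:sup} gives $\|Q_\theta-\cT Q_\theta\|_\infty\le2(1+C)b$. Hence $\|Q_\theta-Q^\varepsilon\|_\infty\le2(1+C)b/(1-\gamma)$, and
\[
\limsup_{t\to\infty}|q_t-Q^\varepsilon(Z_t)|\le b+\frac{2(1+C)b}{1-\gamma}\le\frac{3(1+C)b}{1-\gamma}.
\]
There are only countably many pairs $(\theta,b)$. On each sample path and for each rational $b>\eta$, some rational $\theta$ satisfies $\limsup_t|f_t|<b$, because this upper limit is Lipschitz in $\theta$. Letting $b$ decrease to $\eta$ proves~(ii).
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:rem}}\label{app:rem}

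Let $\nu_j=\lambda^j\omega_j$. Then $E_{tk}\le\nu_{t-k}$, $\sum_j\nu_j=\Lambda$, and $\nu_{i+j}\le\nu_i\nu_j$. Therefore
\[
\sum_{j\ge0}(j+1)^2\nu_j\le2\sum_{j\ge0}\binom{j+2}2\nu_j=2\sum_{i,j,k\ge0}\nu_{i+j+k}\le2\Lambda^3 .
\]
For fixed $j$, the Cauchy--Schwarz inequality gives $\sum_{j\le t<T}D_{t-j,t}^2\le(j+1)^2X_T^2$ and $\sum_{j\le t<T}m_{t-j,t}^2\le9V_T^2$. Hence
\[
\sum_{k\le t<T}E_{tk}D_{kt}^2\le2\Lambda^3X_T^2\qquad\text{and}\qquad\sum_{k\le t<T}E_{tk}m_{kt}^2\le9\Lambda V_T^2 .
\]
The Cauchy--Schwarz and Minkowski inequalities with the weights $E_{tk}$ now yield
\[
\cR_T\le\big(3\Lambda^{1/2}V_T+\sqrt2\Lambda^{3/2}X_T\big)\big(\sqrt2\Lambda^{3/2}X_T+3\bar\alpha\Lambda^{3/2}V_T\big).
\]
Expanding, and using $\bar\alpha\Lambda\le1$ and $6\sqrt2\le9$, we obtain the stated bound.\qed

\section{How the statements depend on each other}

Below, L, T, and C stand for lemma, theorem, and corollary. Proposition~\ref{prop:infinite} is independent of the other statements.
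\[
\left.
\begin{array}{r}
\text{L\ref{lem:delta}},\ \text{L\ref{lem:dirichlet}},\ \text{L\ref{lem:rem}}\\[2pt]
\text{L\ref{lem:switch}}\longrightarrow\text{L\ref{lem:path}}
\end{array}
\right\}
\longrightarrow\text{L\ref{lem:key}}\longrightarrow\text{T\ref{thm:bounded}}
\longrightarrow\text{T\ref{thm:quality}}\longrightarrow\text{C\ref{cor:mdp}}
\]

\begin{thebibliography}{99}

\bibitem{BL} H.~D. Block and S.~A. Levin, \emph{On the boundedness of an iterative procedure for solving a system of linear inequalities}, Proc. Amer. Math. Soc., 26 (1970), pp.~229--235.

\bibitem{Bo} B.~Boros, \emph{Existence of positive steady states for weakly reversible mass-action systems}, SIAM J. Math. Anal., 51 (2019), pp.~435--449; arXiv:1710.04732.

\bibitem{CDE} W.~Czerwi\'nski, D.~Dadush, E.~Ergen, A.~Ghosh, S.~Lasota, and \L.~Orlikowski, \emph{Greedy vector balancing}, 2026, arXiv:2606.17991.

\bibitem{DFJN} J.~Deng, M.~Feinberg, C.~Jones, and A.~Nachman, \emph{On the steady states of weakly reversible chemical reaction networks}, 2011, arXiv:1111.2386.

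\bibitem{GT} A.~Gopalan and G.~Thoppe, \emph{Demystifying approximate value-based RL with $\epsilon$-greedy exploration: a differential inclusion view}, arXiv:2205.13617.

\bibitem{G96} G.~J. Gordon, \emph{Chattering in SARSA($\lambda$)}, internal report, Carnegie Mellon University, 1996.

\bibitem{G01} G.~J. Gordon, \emph{Reinforcement learning with function approximation converges to a region}, in Advances in Neural Information Processing Systems 13, 2001, pp.~1040--1046.

\bibitem{Gr} G.~M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys., 132 (1990), pp.~73--101.

\bibitem{KL} H.~Kim and E.~Laber, \emph{Implicit Q-learning and SARSA: liberating policy control from step-size calibration}, 2026, arXiv:2601.18907.

\bibitem{LeO} W.-C. Lee and F.~Orabona, \emph{A single stepsize suffices for unprojected linear TD(0): simultaneous robust and fast rates via Polyak--Ruppert averaging}, 2026, arXiv:2606.24981.

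\bibitem{LiO} R.~Liu and A.~Olshevsky, \emph{Temporal difference learning as gradient splitting}, in Proc. 38th International Conference on Machine Learning, 2021.

\bibitem{LXZ} X.~Liu, Z.~Xie, and S.~Zhang, \emph{Linear Q-learning does not diverge in $L^2$: convergence rates to a bounded set}, in Proc. 42nd International Conference on Machine Learning, 2025; arXiv:2501.19254.

\bibitem{MMR} F.~S. Melo, S.~P. Meyn, and M.~I. Ribeiro, \emph{An analysis of reinforcement learning with function approximation}, in Proc. 25th International Conference on Machine Learning, 2008.

\bibitem{Me} R.~Meshulam, \emph{On products of projections}, Discrete Math., 154 (1996), pp.~307--310.

\bibitem{Mey} S.~Meyn, \emph{Stability of Q-learning through design and optimism}, 2023, arXiv:2307.02632.

\bibitem{MMG} A.~S. Morse, D.~Q. Mayne, and G.~C. Goodwin, \emph{Applications of hysteresis switching in parameter adaptive control}, IEEE Trans. Automat. Control, 37 (1992), pp.~1343--1354.

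\bibitem{Ol} Y.~Ollivier, \emph{Approximate temporal difference learning is a gradient descent for reversible policies}, 2018, arXiv:1805.00869.

\bibitem{PP} T.~J. Perkins and D.~Precup, \emph{A convergent form of approximate policy iteration}, in Advances in Neural Information Processing Systems 15, 2002.

\bibitem{RN} G.~A. Rummery and M.~Niranjan, \emph{On-line Q-learning using connectionist systems}, technical report, Cambridge University Engineering Department, 1994.

\bibitem{SW} R.~E. Schapire and M.~K. Warmuth, \emph{On the worst-case analysis of temporal-difference learning algorithms}, Machine Learning, 22 (1996), pp.~95--121.

\bibitem{SLJB} W.~A. Sethares, D.~A. Lawrence, C.~R. Johnson, Jr., and R.~R. Bitmead, \emph{Parameter drift in LMS adaptive filters}, IEEE Trans. Acoust. Speech Signal Process., 34 (1986), pp.~868--879.

\bibitem{St} G.~W. Stewart, \emph{On scaled projections and pseudoinverses}, Linear Algebra Appl., 112 (1989), pp.~189--193.

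\bibitem{Su} R.~S. Sutton, \emph{Open theoretical questions in reinforcement learning}, in Computational Learning Theory (EuroCOLT 1999), Springer, 1999, pp.~11--17.

\bibitem{SB} R.~S. Sutton and A.~G. Barto, \emph{Reinforcement Learning: An Introduction}, 2nd ed., MIT Press, 2018.

\bibitem{TV} J.~N. Tsitsiklis and B.~Van Roy, \emph{An analysis of temporal-difference learning with function approximation}, IEEE Trans. Automat. Control, 42 (1997), pp.~674--690.

\bibitem{YS} K.~Young and R.~S. Sutton, \emph{Understanding the pathologies of approximate policy evaluation when combined with greedification in reinforcement learning}, 2020, arXiv:2010.15268.

\bibitem{ZTL} S.~Zhang, R.~Tachet des Combes, and R.~Laroche, \emph{On the convergence of SARSA with linear function approximation}, in Proc. 40th International Conference on Machine Learning, 2023; arXiv:2202.06828.

\bibitem{ZXL} S.~Zou, T.~Xu, and Y.~Liang, \emph{Finite-sample analysis for SARSA with linear function approximation}, in Advances in Neural Information Processing Systems 32, 2019.

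\end{thebibliography}
\end{document}
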